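\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[textwidth=390pt,textheight=615pt,hmarginratio=1:1,vmarginratio=1:1]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{otherth}{Theorem}
\renewcommand{\theotherth}{\Alph{otherth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cn}{\mathbb{C}^n}
\newcommand{\Sn}{\mathbb{S}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\cBn}{\overline{\mathbb{B}}_n}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title[Tent Carleson measures: a short proof]{A short proof of the tent Carleson measure theorem for Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lv and Pau's description of the measures $\mu$ on the unit ball for which the Hardy space $H^p$ embeds in the tent space $T^q_s(\mu)$, for all $0<p,q,s<\infty$ and with the norm estimates. The necessity comes from one explicit test function, with no division into cases.
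\end{abstract}

\maketitle

\section{Introduction}

Carleson \cite{Car} determined the measures $\mu$ on the unit disk for which the Hardy space $H^p$ is contained in $L^p(\mu)$. Through the work of H\"ormander \cite{H}, Duren \cite{Du} and Luecking \cite{Lue}, his theorem grew into a description of the embeddings $H^p\subset L^q(\mu)$ on the unit ball $\Bn$ of $\Cn$, for all $p$ and $q$. Here $H^p$, $0<p<\infty$, is the space of holomorphic functions on $\Bn$ such that
\[
\|f\|_{H^p}^p=\sup_{0<R<1}\int_{\Sn}|f(R\zeta)|^p\,d\sigma(\zeta)<\infty,
\]
and $\sigma$ is the rotation-invariant probability measure on the sphere $\Sn$.

This note concerns the same question when the target is a tent space, in the sense of Coifman, Meyer and Stein \cite{CMS}. Fix an aperture $\gamma>2$ (Remark \ref{R} covers $1<\gamma\le2$), and for $\zeta\in\Sn$ let
\[
\Gamma(\zeta)=\Big\{z\in\Bn:\ |1-\langle z,\zeta\rangle|<\frac{\gamma}{2}(1-|z|^2)\Big\}.
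\]
Given a positive Borel measure $\mu$ on $\Bn$ and a measurable function $f$, put
\[
A_{\mu,s}f(\zeta)=\left(\int_{\Gamma(\zeta)}|f(z)|^s\frac{d\mu(z)}{(1-|z|^2)^n}\right)^{1/s},
\qquad
\widetilde\mu(\zeta)=\int_{\Gamma(\zeta)}\frac{d\mu(z)}{(1-|z|^2)^n}.
\]
The tent space $T^q_s(\mu)$ is defined by the quasinorm $\|f\|_{T^q_s(\mu)}=\|A_{\mu,s}f\|_{L^q(\Sn)}$. Thus the embedding $H^p\to T^q_s(\mu)$ and the area operator $A_{\mu,s}:H^p\to L^q(\Sn)$ have the same norm. We call $\mu$ a $\beta$-Carleson measure when
\[
\|\mu\|_{CM_\beta}=\sup_{\xi\in\Sn,\ \delta>0}\frac{\mu(B_\delta(\xi))}{\delta^{n\beta}}<\infty,
\qquad B_\delta(\xi)=\{z\in\Bn:|1-\langle z,\xi\rangle|<\delta\}.
\]

Area operators on the disk were studied by Cohn \cite{Cohn} and by Gong, Lou and Wu \cite{GLW}, who left part of the range $q<p$ as a conjecture. Lv and Pau \cite{LP} settled the problem in every dimension with the following two theorems.

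\begin{theorem}\label{T1}
Let $0<p\le q<\infty$, $0<s<\infty$ and $\beta=1+s(\frac1p-\frac1q)$. For a positive Borel measure $\mu$ on $\Bn$, the operator $A_{\mu,s}:H^p\to L^q(\Sn)$ is bounded exactly when $\mu$ is a $\beta$-Carleson measure, and
\[
\|A_{\mu,s}\|_{H^p\to L^q(\Sn)}\asymp\|\mu\|_{CM_\beta}^{1/s}.
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $0<q<p<\infty$, $0<s<\infty$ and $r=pq/(p-q)$. For a positive Borel measure $\mu$ on $\Bn$, the operator $A_{\mu,s}:H^p\to L^q(\Sn)$ is bounded exactly when $\widetilde\mu\in L^{r/s}(\Sn)$, and
\[
\|A_{\mu,s}\|_{H^p\to L^q(\Sn)}\asymp\|\widetilde\mu\|_{L^{r/s}(\Sn)}^{1/s}.
\]
\end{theorem}

The hard part is the necessity in Theorem \ref{T2}. The proof in \cite{LP} separates the cases $r>s$, $r=s$ and $r<s$, and splits each of them in three. It relies on Luecking's embedding theorem, the area function description of $H^p$, Bergman lattices, the inequalities of Khintchine and Kahane, and the duality and factorization of tent sequence spaces. Lattices, duality and factorization are also the tools of the later papers \cite{Chen,LLYZ} on related operators. The one-dimensional results were also carried to the ball by Liu, Lou and Zhao \cite{LLZ}, a paper we know through the account in \cite{LLYZ}.

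Of the tools just listed we keep only Khintchine's inequality. Apart from it, we use the admissible maximal theorem and the elementary geometry of the ball. In particular the classical embedding theorems, which are the case $q=s$, are reproved along the way. The argument has two steps. The balayage $W_\rho$ of a measure $\rho$, defined in \eqref{W} below, is an integral of squared moduli of holomorphic functions, so $A_{\mu,s}$ may be tested on its integer powers. Then, for $0<c<1$, the choice
\[
d\rho=V^{c-1}\,d\mu,\qquad
V(z)=\int_{\Bn}\left(\frac{1-|w|^2}{|1-\langle z,w\rangle|}\right)^{2n/c}\frac{d\mu(w)}{(1-|w|^2)^n},
\]
gives $\widetilde\rho\lesssim\widetilde\mu^{\,c}$, while $W_\rho\gtrsim\widetilde\mu(\zeta)^c$ on half of the mass of each region $\Gamma(\zeta)$. The necessity in Theorem \ref{T2} follows at once, and that in Theorem \ref{T1} follows from it by H\"older's inequality.

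Several ingredients are borrowed. The two sufficiency proofs are those of \cite{LP}, except that we merge the two cases in Theorem \ref{T1}, and Lemma \ref{LC} is the classical covering argument. Lemma \ref{LT} adapts the vector-valued extension principle of Marcinkiewicz and Zygmund \cite{MZ}. Random signs in embedding problems go back to Luecking \cite{Lue}, and integer powers of test functions are used in \cite{LP}. Weighting a measure by a power of its own potential is a familiar device in potential theory; compare \eqref{major} with the iterated inequalities of Grigor'yan and Verbitsky \cite{GV}. Lemma \ref{LR} is also close in spirit to the factorization of tent spaces by Cohn and Verbitsky \cite{CV}. As far as we know, the test function above and the resulting proofs of necessity are new.

We abbreviate $\|\cdot\|_{L^p(\Sn)}$ to $\|\cdot\|_p$, and $\tau'$ is the exponent conjugate to $\tau$. The constants implicit in $\lesssim$ and $\asymp$ depend only on $n$, $\gamma$ and the exponents. Section \ref{S2} contains the background, and Sections \ref{S3} and \ref{S4} contain the proofs of Theorems \ref{T1} and \ref{T2}. Section \ref{S4} does not depend on Section \ref{S3}.

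\section{Some preliminaries}\label{S2}

\subsection{Geometric estimates}
By \cite[Propositions 5.1.2 and 5.1.4]{Rud},
\begin{equation}\label{tri}
|1-\langle z,u\rangle|\le 2|1-\langle z,w\rangle|+2|1-\langle w,u\rangle|,\qquad z,w,u\in\cBn,
\end{equation}
and the set $Q_\delta(\xi)=\{\zeta\in\Sn:|1-\langle\zeta,\xi\rangle|<\delta\}$ has measure $\asymp\min(1,\delta^n)$. Let $I(z)=\{\zeta\in\Sn:z\in\Gamma(\zeta)\}$. If $z=|z|\xi$ with $\xi\in\Sn$, then $I(z)$ contains $Q_{(\gamma/2-1)(1-|z|)}(\xi)$ and lies in $Q_{(\gamma+2)(1-|z|^2)}(\xi)$. Hence
\begin{equation}\label{I}
\sigma(I(z))\asymp(1-|z|^2)^n .
\end{equation}

All measures will be finite on compact subsets of $\Bn$. Nothing is lost by this. Carleson measures are finite, and the other conditions in the theorems make $\widetilde\mu$ finite almost everywhere (take $f=1$ if $A_{\mu,s}$ is bounded), so that every point lies in an open set $\Gamma(\zeta)$ of finite measure.

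For continuous $u$ let $u^*(\zeta)=\sup_{\Gamma(\zeta)}|u|$. By \eqref{I} and Fubini's theorem, every positive measure $\rho$ satisfies
\begin{equation}\label{fub}
\rho(\Bn)\asymp\|\widetilde\rho\|_1,\qquad
\int_{\Bn}|u|\,d\rho\lesssim\int_{\Sn}u^*\,\widetilde\rho\,d\sigma .
\end{equation}

We shall work with the kernel
\[
K(z,w)=\frac{1-|w|^2}{|1-\langle z,w\rangle|},\qquad z\in\cBn,\ w\in\Bn .
\]
If $z,w\in\Gamma(\zeta)$, then \eqref{tri} gives $|1-\langle z,w\rangle|\le\gamma(1-|z|^2)+\gamma(1-|w|^2)$. Therefore
\begin{equation}\label{K1}
K(z,w)\ge\frac1{2\gamma}\qquad\text{if } z,w\in\Gamma(\zeta)\text{ and }|w|\le|z|.
\end{equation}
Also, $1-|w|^2$ is at most $2|1-\langle z,w\rangle|$ and at most $2|1-\langle w,u\rangle|$. Multiplying \eqref{tri} by $1-|w|^2$, we get $(1-|w|^2)|1-\langle z,u\rangle|\le8|1-\langle z,w\rangle|\,|1-\langle w,u\rangle|$, that is,
\begin{equation}\label{K2}
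K(z,w)\,K(w,u)\le 8K(z,u),\qquad z,w,u\in\Bn.
\end{equation}

\subsection{Balayage, maximal functions and random signs}
The invariant Poisson integral of a function $\varphi\ge0$ on $\Sn$ is
\[
P\varphi(w)=\int_{\Sn}\frac{(1-|w|^2)^n}{|1-\langle\zeta,w\rangle|^{2n}}\,\varphi(\zeta)\,d\sigma(\zeta),
\]
and the balayage of a positive measure $\rho$, extended to the closed ball, is
\begin{equation}\label{W}
W_\rho(z)=\int_{\Bn}\frac{(1-|w|^2)^n}{|1-\langle z,w\rangle|^{2n}}\,d\rho(w)
=\int_{\Bn}K(z,w)^{2n}\frac{d\rho(w)}{(1-|w|^2)^n}.
\end{equation}
Since $K(\zeta,w)>2/\gamma$ for $w\in\Gamma(\zeta)$, we have $\widetilde\rho\lesssim W_\rho$ on $\Sn$. With Fubini's theorem this gives
\begin{equation}\label{dual}
\int_{\Sn}\varphi\,\widetilde\rho\,d\sigma\lesssim\int_{\Sn}\varphi\,W_\rho\,d\sigma=\int_{\Bn}P\varphi\,d\rho .
\end{equation}

We quote two classical results. For the first see \cite[Section 5.4 and Theorem 5.6.5]{Rud}, and for the second, Khintchine's inequality, see \cite[Appendix A]{DuB}.

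\begin{otherth}\label{TA}
If $0<p<\infty$, then $\|f^*\|_p\lesssim\|f\|_{H^p}$ for $f\in H^p$. If $1<\tau<\infty$, then $\|(P\varphi)^*\|_\tau\lesssim\|\varphi\|_\tau$ for $\varphi\in L^\tau(\Sn)$.
\end{otherth}

\begin{otherth}\label{TB}
Let $\E$ denote the average over all choices of signs $\epsilon_1,\dots,\epsilon_N=\pm1$. For $0<\tau<\infty$ and $c_1,\dots,c_N\in\mathbb C$,
\[
\E\Big|\sum_j\epsilon_jc_j\Big|^{2\tau}\asymp\Big(\sum_j|c_j|^2\Big)^{\tau},
\]
with constants depending only on $\tau$.
\end{otherth}

\subsection{Carleson's inequality}
The next lemma is well known, and is needed only for the sufficiency in Theorem \ref{T1}.

\begin{lemma}\label{LC}
If $\beta\ge1$, $\mu$ is a $\beta$-Carleson measure and $u\ge0$ is continuous on $\Bn$, then $\int_{\Bn}u\,d\mu\lesssim\|\mu\|_{CM_\beta}\|u^*\|_{1/\beta}$.
\end{lemma}

\begin{proof}
Let $L\subset\{u>\lambda\}$ be compact. Choose $z_1,z_2,\dots$ in turn, taking $z_j$ of least modulus in the compact set of those $z\in L$ for which $I(z)$ misses $I(z_1),\dots,I(z_{j-1})$. By \eqref{I} the process stops. Fix $\xi_j\in I(z_j)$. For each $z\in L$ there is a first $j$ such that $I(z)$ meets $I(z_j)$, and then $|z_j|\le|z|$. By \eqref{K1} and \eqref{tri}, $z\in B_{5\gamma(1-|z_j|^2)}(\xi_j)$. The sets $I(z_j)$ are disjoint and lie in $\{u^*>\lambda\}$, so
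\[
\mu(L)\lesssim\|\mu\|_{CM_\beta}\sum_j\sigma(I(z_j))^\beta\le\|\mu\|_{CM_\beta}\,\sigma(\{u^*>\lambda\})^\beta .
\]
The same bound follows for $\mu(\{u>\lambda\})$. Now integrate in $\lambda$, noting that $\int_0^\infty\sigma(\{u^*>\lambda\})^\beta\,d\lambda\le\|u^*\|_{1/\beta}$ by Minkowski's integral inequality.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\subsection{Sufficiency}
Let $\tau=1+q/s$, and define $\alpha$ by $\alpha/p+1/\tau'=\beta$. Then $\alpha>0$ because $\beta\ge1$, and $(s-\alpha)/p=s/q-1/\tau>0$. Given $f\in H^p$, put $d\rho=|f|^\alpha d\mu$. Since $(A_{\mu,s}f)^s\le(f^*)^{s-\alpha}\,\widetilde\rho$, H\"older's inequality gives
\[
\|A_{\mu,s}f\|_q^s\le\|f^*\|_p^{s-\alpha}\,\|\widetilde\rho\|_\tau .
\]
For $\varphi\ge0$ in $L^{\tau'}(\Sn)$, we use \eqref{dual}, Lemma \ref{LC} and H\"older's inequality to get
\[
\int_{\Sn}\varphi\,\widetilde\rho\,d\sigma\lesssim\int_{\Bn}|f|^\alpha P\varphi\,d\mu
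\lesssim\|\mu\|_{CM_\beta}\,\|f^*\|_p^\alpha\,\|(P\varphi)^*\|_{\tau'} .
\]
By Theorem \ref{TA} and duality, $\|\widetilde\rho\|_\tau\lesssim\|\mu\|_{CM_\beta}\|f\|_{H^p}^\alpha$, and so $\|A_{\mu,s}f\|_q^s\lesssim\|\mu\|_{CM_\beta}\|f\|_{H^p}^s$.

\subsection{Necessity}
We deduce this from Theorem \ref{T2}. Let $M$ be the norm of $A_{\mu,s}:H^p\to L^q(\Sn)$, and let $\mu_0$ be the restriction of $\mu$ to $B_\delta(\xi)$. Define $q_0$ by $1/q_0=1/p+1/s$, so that $q_0<p\le q$ and $1/q_0-1/q=\beta/s$. On $B_\delta(\xi)$ we have $1-|z|^2<2\delta$. Hence, by \eqref{tri}, $A_{\mu_0,s}f$ vanishes outside $Q_{2(\gamma+1)\delta}(\xi)$, and H\"older's inequality yields
\[
\|A_{\mu_0,s}f\|_{q_0}\lesssim\delta^{n\beta/s}\|A_{\mu,s}f\|_q\le\delta^{n\beta/s}M\|f\|_{H^p}.
\]
For the exponents $p,q_0,s$ one has $r=s$. Thus \eqref{fub} and Theorem \ref{T2} give
\[
\mu(B_\delta(\xi))\asymp\|\widetilde{\mu_0}\|_1\lesssim M^s\delta^{n\beta}.
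\]

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Sufficiency}
We have $A_{\mu,s}f\le f^*\,\widetilde\mu^{1/s}$ and $1/q=1/p+1/r$. H\"older's inequality and Theorem \ref{TA} give $\|A_{\mu,s}f\|_q\lesssim\|f\|_{H^p}\|\widetilde\mu\|_{r/s}^{1/s}$.

\subsection{Necessity}
The first lemma enlarges the supply of test functions.

\begin{lemma}\label{LT}
Suppose that $A_{\mu,s}:H^p\to L^q(\Sn)$ has norm $M<\infty$, and let $k$ be an integer with $kp>1$. If $\rho$ is a positive measure with compact support in $\Bn$, then
\[
\|A_{\mu,s}(W_\rho^k)\|_q\lesssim M\,\|\widetilde\rho\|_{kp}^k .
\]
\end{lemma}

\begin{proof}
Consider first a finite sum $U=\sum_j|f_j|^2$, where each $f_j$ is holomorphic near $\cBn$, and put $F=\sum_j\epsilon_jf_j$. Let $a=\min(p,q,s)$ and $X=T^{q/a}_{s/a}(\mu)$. Both exponents of $X$ are at least $1$, so the triangle inequality holds in $X$. By Theorem \ref{TB}, $U^{ka}\asymp\E|F|^{2ka}$ and $U^{kp}\asymp\E|F|^{2kp}$ pointwise. Applying the hypothesis to the holomorphic functions $F^{2k}$, and then Jensen's inequality, we obtain
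\[
\begin{split}
\|A_{\mu,s}(U^k)\|_q^a&=\|U^{ka}\|_X\lesssim\E\big\||F|^{2ka}\big\|_X=\E\|A_{\mu,s}(F^{2k})\|_q^a\\
&\le M^a\,\E\|F^{2k}\|_{H^p}^a\le M^a\left(\int_{\Sn}\E|F|^{2kp}\,d\sigma\right)^{a/p}\asymp M^a\|U\|_{kp}^{ka}.
\end{split}
\]
The Riemann sums of the integral \eqref{W} have the form of $U$, with $f_j$ a multiple of $(1-\langle z,w_j\rangle)^{-n}$, and they converge to $W_\rho$ uniformly on $\cBn$. By Fatou's lemma,
\[
\|A_{\mu,s}(W_\rho^k)\|_q\lesssim M\|W_\rho\|_{kp}^k .
\]
Finally, for $\varphi\ge0$ in $L^{(kp)'}(\Sn)$, \eqref{dual}, \eqref{fub} and Theorem \ref{TA} give
\[
\int_{\Sn}\varphi\,W_\rho\,d\sigma=\int_{\Bn}P\varphi\,d\rho
\lesssim\int_{\Sn}(P\varphi)^*\,\widetilde\rho\,d\sigma\lesssim\|\varphi\|_{(kp)'}\|\widetilde\rho\|_{kp},
\]
whence $\|W_\rho\|_{kp}\lesssim\|\widetilde\rho\|_{kp}$.
\end{proof}

The second lemma provides the measure $\rho$. Write $d\nu(z)=(1-|z|^2)^{-n}d\mu(z)$, so that $\widetilde\mu(\zeta)=\nu(\Gamma(\zeta))$.

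\begin{lemma}\label{LR}
Let $\mu\ne0$ have compact support in $\Bn$, and let $0<c<1$. There is a positive measure $\rho$ with the same support such that, for every $\zeta\in\Sn$,
\begin{itemize}
\item[(i)] $\widetilde\rho(\zeta)\lesssim\widetilde\mu(\zeta)^c$;
\item[(ii)] $W_\rho\gtrsim\widetilde\mu(\zeta)^c$ on a subset of $\Gamma(\zeta)$ of $\nu$-measure at least $\widetilde\mu(\zeta)/2$.
\end{itemize}
The implicit constants depend only on $n$, $\gamma$ and $c$.
\end{lemma}

\begin{proof}
Put $b=2n/c$ and
\[
V(z)=\int_{\Bn}K(z,w)^b\,d\nu(w),\qquad d\rho=V^{c-1}d\mu .
\]
The function $V$ is positive and continuous. Raising \eqref{K2} to the power $b$ and integrating against $d\nu(u)$, we find $K(z,w)^b\le8^bV(z)/V(w)$. As $b=2n+b(1-c)$, it follows that
\[
K(z,w)^b\lesssim K(z,w)^{2n}\,V(z)^{1-c}\,V(w)^{c-1}.
\]
Integration against $d\nu(w)$ gives $V(z)\lesssim V(z)^{1-c}W_\rho(z)$, that is,
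\begin{equation}\label{major}
V^c\lesssim W_\rho\qquad\text{on }\Bn .
\end{equation}

Now fix $\zeta$, and let $m=\widetilde\mu(\zeta)$, which we may assume positive. For $\lambda>0$ let $E_\lambda=\{z\in\Gamma(\zeta):V(z)\le\lambda\}$. If $L\subset E_\lambda$ is compact and $z$ is a point of $L$ of largest modulus, then \eqref{K1} gives $\lambda\ge V(z)\ge(2\gamma)^{-b}\nu(L)$. Therefore
\begin{equation}\label{dist}
\nu(E_\lambda)\le C_0\lambda,\qquad C_0=(2\gamma)^b .
\end{equation}
Since also $\nu(E_\lambda)\le m$, we have
\[
\begin{split}
\widetilde\rho(\zeta)=\int_{\Gamma(\zeta)}V^{c-1}\,d\nu
&=(1-c)\int_0^\infty\nu(E_\lambda)\,\lambda^{c-2}\,d\lambda\\
&\le C_0\int_0^m\lambda^{c-1}\,d\lambda+m\int_m^\infty\lambda^{c-2}\,d\lambda\lesssim m^c,
\end{split}
\]
which is (i). For (ii), take $\lambda=m/(2C_0)$. By \eqref{dist} the set $\Gamma(\zeta)\setminus E_\lambda$ has $\nu$-measure at least $m/2$, and on it $W_\rho\gtrsim\lambda^c\asymp m^c$ by \eqref{major}.
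\end{proof}

We can now finish the proof. Suppose that $A_{\mu,s}:H^p\to L^q(\Sn)$ has norm $M<\infty$. Restricting $\mu$ to $\{|z|\le R\}$ does not increase this norm. So, by monotone convergence as $R\to1$, we may assume that $\mu\neq0$ has compact support. Then, with $t=r/s$,
\[
0<J:=\int_{\Sn}\widetilde\mu^{\,t}\,d\sigma<\infty .
\]
Let $k$ be the least integer with $kp>\max(1,t)$, and take $\rho$ from Lemma \ref{LR} with $c=t/(kp)$. Since $kc+1/s=t/p+t/r=t/q$, part (ii) of that lemma gives
\[
A_{\mu,s}(W_\rho^k)(\zeta)\gtrsim\widetilde\mu(\zeta)^{kc+1/s}=\widetilde\mu(\zeta)^{t/q},\qquad\zeta\in\Sn .
\]
Together with Lemma \ref{LT} and part (i), this yields
\[
J^{1/q}\lesssim\|A_{\mu,s}(W_\rho^k)\|_q\lesssim M\|\widetilde\rho\|_{kp}^k\lesssim M J^{1/p}.
\]
Hence $\|\widetilde\mu\|_{r/s}^{1/s}=J^{1/r}\lesssim M$, and Theorem \ref{T2} is proved. \qed

\begin{remark}\label{R}
The assumption $\gamma>2$ served only to make \eqref{I}, which is also used in \cite{LP}, valid on the whole ball. If $1<\gamma\le2$, then \eqref{I} still holds for $|z|\ge1/\gamma$, and the proofs apply to measures carried by this set (in Lemma \ref{LC}, take $L$ inside it). For any $\mu$ that is finite on compact sets, the part of $\mu$ in $\{|z|<1/\gamma\}$ contributes at most a constant times $\mu(\{|z|<1/\gamma\})^{1/s}$ to each side of the norm estimates. So both characterizations hold for every $\gamma>1$, and the norm estimates hold up to this additive term. Some correction is unavoidable when $\gamma\le2$: the origin then lies in no $\Gamma(\zeta)$, and a point mass there has $A_{\mu,s}=0$ but $\|\mu\|_{CM_\beta}>0$.
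\end{remark}

\end{document}
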